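\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cohook}{cohook}
\DeclareMathOperator{\cone}{cone}
\newcommand{\bM}{\overline M}
\newcommand{\bA}{\overline A}

\title{On the Combinatorics of Biserial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be any biserial algebra, not necessarily special biserial, over an
algebraically closed field. We attach $A$-modules to strings and, for two such
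modules $X$ and $Y$, construct a basis of $\Hom(X,\tau Y)$ indexed by kisses,
from which certain explicitly described kisses must be omitted. We deduce a
classification of the support $\tau$-tilting $A$-modules by maximal non-kissing
collections, and describe the whole poset of functorially finite torsion
classes. This extends theorems known for gentle algebras and string algebras to
all biserial algebras.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the $\tau$-tilting theory of biserial algebras. For string
modules $X$ and $Y$ over a gentle algebra, Br\"ustle, Douville, Mousavand,
Thomas and Y\i ld\i r\i m \cite{BDMTY} found a basis of $\Hom(X,\tau Y)$
indexed by \emph{kisses}, and concluded that support $\tau$-tilting modules
correspond to maximal non-kissing collections. We extend both theorems to every
biserial algebra $A$.

The proofs in the gentle case rest on the classification of indecomposable
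modules, on graph maps, and on the Butler--Ringel description of $\tau$. We have
none of these for a general biserial algebra, whose relations have the form
$ax=\omega bx$ with $a,x$ arrows, $b$ a path and $\omega$ a scalar. In Section
\ref{fringe} we see that a string still defines a module, but that such
relations add extra terms, which we call \emph{chords}, to the action of the
arrows. The main work is to determine their effect. In Section \ref{kisses} we
show that most chords disappear when the module is pulled back along a walk.
The others cancel certain kisses, which we call \emph{void}. The kisses that
remain index a basis of $\Hom(X,\tau Y)$ (Theorem \ref{basis}).

Void kisses do not occur between strings without self-kisses. In Section
\ref{collections} we combine this with a density argument to list all
indecomposable $\tau$-rigid modules and all support $\tau$-tilting modules of
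$A$ (Theorem \ref{main}). In Section \ref{poset} we read off the inclusions of
functorially finite torsion classes, with no finiteness assumption, and find
that $A$ has the same poset and the same $g$-vectors as an explicit special
biserial algebra.

Kisses go back to McConville \cite{McC}, and the gentle case was treated
independently in \cite{PPP1}. For string algebras, support $\tau$-tilting
modules were classified by Eisele, Janssens and Raedschelders \cite{EJR}, and
geometrically by Baur and Coelho Sim\~oes \cite{BCS}; for special biserial
algebras see also \cite{AY,As}. These are the closest earlier results. In
another direction, Gei\ss{} \cite{Ge} extended kisses to skewed-gentle algebras.
In all these settings the indecomposable modules had been classified beforehand.
For arbitrary biserial algebras, Crawley-Boevey \cite{CB2} proved tameness, and
the idea of comparing with a special biserial algebra comes from there.
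Mousavand and Paquette \cite{MP} characterized the $\tau$-tilting finite ones.
We know of no earlier classification of their $\tau$-rigid modules. We do not
classify all indecomposable modules, nor do we extend the basis of $\Ext^1$
given in \cite{BDMTY}.

\section{Preliminaries and Background}

\subsection*{Notations and conventions}
The field $k$ is algebraically closed, and modules are finite-dimensional left
modules. Paths are composed from right to left, so $ax$ begins with $x$. We
write $P_u=Ae_u$ for the projective at a vertex $u$, and $V^*$ for the dual of a
vector space $V$.

\subsection*{Biserial algebras}
A finite-dimensional algebra is \emph{biserial} if the radical of each
indecomposable projective left or right module is a sum of two uniserial modules
whose intersection is simple or zero. A \emph{bisection} of a quiver $Q$ is a
pair of maps $\sigma,\epsilon\colon Q_1\to\{\pm1\}$ such that $\sigma$ separates
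arrows with the same source and $\epsilon$ separates arrows with the same
target. A path is \emph{good} if $\sigma(a)=\epsilon(x)$ for each of its
subpaths $ax$ of length two, and \emph{bad} otherwise. We use the structure
theorem of Vila-Freyer and Crawley-Boevey, in the form recalled in
\cite[Theorem 2.3]{Ku}.

\begin{theorem}[\cite{VC}]\label{structure}
Every basic biserial algebra has the form $kQ/I$, where $Q$ has a bisection and
$I$ is an admissible ideal containing an element $(a-d_{ax})x$ for each bad path
$ax$ of length two, such that:
\begin{itemize}
\item[(B1)] either $d_{ax}=0$, or $d_{ax}=\omega_ab_a$, where
$\omega_a\in k^\times$ and $b_a$ is a path of positive length parallel to $a$,
the path $b_ax$ is good, and the last arrow of $b_a$ is not $a$;
\item[(B2)] if $d_{ax}=\varphi b$ and $d_{by}=\psi a$ for arrows $a,b$ and
scalars $\varphi,\psi$, then $\varphi\psi\ne1$.
\end{itemize}
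\end{theorem}

We fix such an algebra $A=kQ/I$. Note that $a$ determines $x$. The special
biserial algebras are those for which all $d_{ax}$ can be taken to be zero.

\begin{lemma}\label{alg}
\begin{enumerate}
\item For a good path $w$ of positive length, $Aw$ is uniserial. The good paths
which begin with $w$ and are non-zero in $A$ form a basis of it.
\item If $\alpha\ne\beta$ are arrows with the same target, then
$\alpha M\cap\beta M\subseteq\soc M$ for every module $M$. In particular,
$(\rad A)ax=0$ for every bad path $ax$.
\item Let $a\neq a'$ be arrows starting at $u$, with $Aa\cap Aa'\ne0$. Then $P_u$
is injective and $\soc P_u=Aa\cap Aa'=kw=kw'$, for good paths $w,w'$ of length
at least two beginning with $a,a'$. Moreover $w\rad A=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (B1), an arrow times a good path is a scalar multiple of a longer good
path beginning with it. Now use that $\rad A$ is nilpotent.

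(2) Let $v$ be the common target. For each arrow $c$ starting at $v$, the path
$cx$ is bad for one $x\in\{\alpha,\beta\}$, and $c'=c-d_{cx}$ annihilates $xM$.
By (B2) the elements $c'$ are linearly independent modulo $\rad^2A$, so they
generate $\rad P_v$. This gives the first claim, and the second follows from
$ax=d_{ax}x$.

(3) By (1), $Aa\cap Aa'=Aw=Aw'$ for good paths $w,w'$ beginning with $a,a'$.
They have the same target $v$, and length at least two since $I$ is admissible.
If they had the same last arrow, then, say, $w'=wr$ for a path $r$ of positive
length, and $Aw=Awr=Awr^2=\dots=0$. So $w=\alpha w_1$ and $w'=\beta w_1'$ with
arrows $\alpha\ne\beta$. Each $c'$ as in (2) annihilates $w$ or $w'$, and
$w'\in k^\times w+(\rad A)w$. Hence $(\rad A)w=(\rad^2A)w$, which forces
$(\rad A)w=0$ and $kw=kw'$. For an arrow $x$ ending at $u$, one of $ax,a'x$ is
bad, so $wx=0$ by (2).

Let $m+m'\in\soc P_u$ with $m\in Aa$ and $m'\in Aa'$. Then $\rad A$ maps $m$ and
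$m'$ into $kw$, so $m\equiv\mu w_1$ and $m'\equiv\mu'w_1'$ modulo $kw$. We have
$\alpha w_1'=\varphi w'$ and $\beta w_1=\psi w$ for scalars $\varphi,\psi$. If
both are non-zero, they are as in (B2), so in any case $\varphi\psi\ne1$.
Applying $\alpha$ and $\beta$ to $m+m'$ gives $\mu=\mu'=0$. Thus $\soc P_u=kw$,
and $P_u$ embeds in the injective $(e_vA)^*$. Finally, $e_vA$ is spanned by the
final segments of $w$ and $w'$, so its dimension is at most the sum of their
lengths, which is $\dim P_u$.
\end{proof}

Let $\Pi$ be the set of vertices $u$ as in (3), and let $\nu u$ be the vertex
supporting $\soc P_u$. The map $\nu$ is injective. Put
\[ J=\bigoplus_{u\in\Pi}\soc P_u,\qquad \bA=A/J,\qquad R_u=P_u/\soc P_u. \]
For $u\in\Pi$, a map from $P_u$ which is non-zero on the socle is a split
monomorphism. So the ideal $J$ annihilates every indecomposable module other
than these $P_u$; this is the Drozd--Kirichenko rejection lemma. Since $\tau Y$
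has no injective summand, we get
\begin{equation}\label{reject}
\Hom_A(X,\tau Y)=\Hom_A(X/JX,\tau Y).
\end{equation}
Call a path \emph{live} if it is good and non-zero in $\bA$. The live paths form
a basis of $\bA$. The quotient $B$ of $kQ$ by all other paths is a string
algebra.

\subsection*{$\tau$-tilting theory}
Let $n=|Q_0|$. For modules $X,Y$ and formal objects $P_v[1]$, put
\[ \langle X,Y\rangle=\dim\Hom(X,\tau Y),\qquad
\langle X,P_v[1]\rangle=\dim e_vX,\qquad \langle P_v[1],-\rangle=0. \]
A module $X$ is \emph{$\tau$-rigid} if $\langle X,X\rangle=0$. A
\emph{compatible collection} is a set of indecomposable modules (up to
isomorphism) and objects $P_v[1]$ on which $\langle-,-\rangle$ vanishes. The
\emph{$g$-vector} of a module with minimal projective presentation $P^1\to P^0$
is $[P^0]-[P^1]\in\mathbb Z^n$, and that of $P_v[1]$ is $-[P_v]$. Let $\cone(T)$
be the cone in $\mathbb R^n$ spanned by the $g$-vectors of a collection $T$. We
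need the following facts.
\begin{itemize}
\item[(T1)] Every compatible collection lies in a maximal one. A maximal one $T$
has $n$ elements, whose $g$-vectors form a basis of $\mathbb Z^n$. A
$\tau$-rigid object is determined by its $g$-vector \cite{AIR}.
\item[(T2)] Taking the sum $M_T$ of the modules in $T$, and then $\Fac M_T$,
gives bijections from maximal compatible collections to basic support
$\tau$-tilting modules and to functorially finite torsion classes. A module $X$
lies in $\Fac M_T$ if and only if $\langle X,Y\rangle=0$ for all $Y\in T$
\cite{AIR}.
\item[(T3)] For distinct maximal $T,T'$, the interior of $\cone(T)$ does not
meet $\cone(T')$ \cite{DIJ}.
\item[(T4)] For a string algebra, the union of these cones is dense in
$\mathbb R^n$ \cite[Theorem 1.3]{AY}.
\end{itemize}

\section{Fringed Quivers and String Modules}\label{fringe}

As in \cite{BDMTY,PPP1}, attach arrows to and from new \emph{fringe} vertices
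until every vertex of $Q$ has two incoming and two outgoing arrows. Extend the
bisection to the resulting quiver $\hat Q$. A vertex of $Q$ has two
\emph{sides} $\pm1$: an outgoing arrow $a$ lies on side $\sigma(a)$ and an
incoming arrow $x$ on side $-\epsilon(x)$. Each side thus carries one outgoing
and one incoming arrow, and these form a bad path.

A \emph{walk} is a quiver whose underlying graph is an interval of $\mathbb Z$,
together with a map to $\hat Q$, such that any two adjacent edges lie on opposite
sides of their common vertex. We call its vertices \emph{positions}, and consider
walks up to isomorphism. On each side of a position a walk goes \emph{down}
(along the outgoing arrow), goes \emph{up} (along the incoming arrow), or has an
\emph{end}. A \emph{string} is a finite walk in $Q$ whose directed subpaths are
live. These are the usual strings of $B$.

\begin{definition}
An end of a string $C$ is \emph{open} if going down one more step there gives a
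string, and \emph{closed} otherwise. Let $C^+$ be $C$ with this step
\emph{added} at each open end. The walk $\cohook(C)$ continues $C^+$ upwards
beyond each added position, and downwards beyond each closed end, until it meets
a fringe vertex. For $v\in Q_0$, the walk $I_v$ goes up in the same way on both
sides of $v$. The walks $\cohook(C)$ and $I_v$ are the \emph{long strings}.
\end{definition}

As in \cite{PPP2}, a long string may be infinite. For a gentle algebra we
recover the long strings of \cite{BDMTY}.

\begin{definition}
The \emph{string module} $M(C)$ is the $A$-module with a generator $z_j$ at the
vertex of each position $j$ of $C$, and a relation $cz_j=z_{j'}$ for each edge
$j\to j'$ of $C^+$ with label $c$. Here $z_{j'}=0$ if $j'$ is an added position.
We put $\bM(C)=M(C)/JM(C)$.

Let $ax$ be bad with $d_{ax}\ne0$. A \emph{chord} of $C$ \emph{from $j$ to $j'$
with label $a$} consists of an edge labelled $x$ ending at $j$, followed by a
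directed subpath labelled $b_a$ from $j$ to $j'$. Its \emph{length} is that of
$b_a$.
\end{definition}

By Lemma \ref{alg}(2), a chord ends at a sink of $C$. Its last edge determines
its label, so each maximal directed subpath carries at most one chord. For
$u\in\Pi$, let $C_u$ be the string formed by the two maximal live paths starting
at $u$. It has no chords, since both paths have a non-zero continuation in $A$.

\begin{lemma}\label{module}
The $z_j$ form a basis of $\bM(C)$. An arrow $a$ sends $z_j$ to $z_{j'}$ if there
is an edge $j\to j'$ in $C$ labelled $a$, to $\omega_az_{j'}$ if there is a chord
from $j$ to $j'$ labelled $a$, and to zero otherwise. We have $M(C_u)=P_u$, and
$M(C)=\bM(C)$ for all other strings. The defining presentation of $M(C)$ is
homotopy equivalent to a minimal one.
\end{lemma}

\begin{proof}
Cancel each generator which is not a source of $C$ against one edge ending
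there. This leaves a presentation $P^1\to P^0$ with a generator for each source,
and a relation for each added position and each sink with two edges.

Over $\bA$, the radical of $P^0$ is a direct sum of uniserial modules $\bA a$,
and each of them is involved in at most one relation. The relation at an added
position truncates one of them. The relation $(w,-w')$ at a sink generates
$k(w,-w')\oplus(\rad\bA)w\oplus(\rad\bA)w'$, by Lemma \ref{alg}(2) applied to the
quotient. The uniserial modules involved in no relation belong to closed ends.
This gives the basis, and the action follows from $ax=d_{ax}x$. The image of
$P^1$ is a direct sum of non-zero local submodules of the radical, one for each
relation. So the presentation is minimal over $\bA$, and therefore over $A$.

If a relation involves a summand $P_u$ of $P^0$ with $u\in\Pi$, then it kills
$(\rad A)w$ for a live path $w$ starting at $u$, and hence kills $\soc P_u$. If no
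relation involves that summand, then $C=C_u$.
\end{proof}

Suppose that $b_a$ has length $\ell$, and put $p=\ell+1$. The \emph{spiral} of
$a$ is the walk of period $p$ which goes down along $b_a$, up along $a$, down
along $b_a$, and so on. If $i$ is a position of a finite walk $W$ over the source
of $a$, let $r_a(W,i)$ be the number of steps for which $W$ follows the spiral,
leaving $i$ on the side opposite to $a$.

\begin{definition}
Consider a chord of $C$ from $j$ to $j'$ labelled $a$, and let
$r=r_a(C,j)\ge\ell$. The chord is \emph{terminal} if $r=\ell$, \emph{splitting}
if $r>\ell$ and $r\equiv\ell\pmod p$, and \emph{inner} if
$r\not\equiv\ell\pmod p$. A string is \emph{reduced} if it has no splitting
chord.
\end{definition}

Since $j'$ is a sink, the chord is terminal exactly when $C$ ends at $j'$. The
next lemma shows that nothing is lost by considering only reduced strings.

\begin{lemma}\label{split}
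Given a splitting chord labelled $a$ and ending at $j'$, let $C_1,C_2$ be the
strings obtained by deleting the edge labelled $a$ at $j'$ which follows the
chord. Then $M(C)\cong M(C_1)\oplus M(C_2)$.
\end{lemma}

\begin{proof}
Number $C$ so that $j'=j+\ell$, and write $r=\ell+mp$. None of the three strings
is a $C_u$. By Lemma \ref{module}, the $z_l$ with $l\le j'$ span a submodule
$M(C_1)$ with quotient $M(C_2)$. Put
\[ \tilde z_{j+hp+t}=z_{j+hp+t}-\omega_a^{-h}z_{j+t}
\qquad(1\le h\le m,\ 0\le t\le\ell), \]
and $\tilde z_l=z_l$ for $l>j+r$. Since $az_j=\omega_az_{j'}$ and $z_{j'}$ lies
in the socle, these elements satisfy the relations of $M(C_2)$. They define a
section.
\end{proof}

\section{Kisses}\label{kisses}

\begin{definition}
A \emph{kiss} from a long string $W$ to a long string $W'$ is a string $Z$,
possibly of length zero, with an occurrence in $W$ and one in $W'$, such that at
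both ends of $Z$ the walk $W$ goes down and the walk $W'$ goes up.
\end{definition}

We stress that $Z$ must be a string and not merely a walk. The following notion
has no counterpart when all $d_{ax}$ vanish.

\begin{definition}
Suppose that $C$ has a terminal chord labelled $a$ and ending at $j'$, and that
$D^+$ has an added edge $i\to i'$ labelled $a$ with $r_a(D,i)\equiv\ell\pmod p$.
The maximal directed subpath of $C$ ending at $j'$ also occurs in $\cohook(D)$,
ending at $i'$. This is a kiss from $\cohook(C)$ to $\cohook(D)$, and we call it
\emph{void}.
\end{definition}

\begin{lemma}\label{novoid}
If $\cohook(D)$ does not kiss itself, then $D$ is reduced and no kiss to
$\cohook(D)$ is void.
\end{lemma}

\begin{proof}
If either conclusion fails, $\cohook(D)$ contains an edge $x$, followed by
$\ell+mp$ steps of the spiral of $a$ with $m\ge1$, followed by a step down. There
is then a kiss from the last copy of $b_a$ to the first.
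\end{proof}

\begin{theorem}\label{basis}
Let $A$ be a biserial algebra and let $C,D$ be reduced strings. Then
$\Hom_A(M(C),\tau M(D))$ has a basis indexed by the non-void kisses from
$\cohook(C)$ to $\cohook(D)$.
\end{theorem}

For a gentle algebra there are no chords, and we obtain the kiss formula of
\cite{BDMTY}.

\begin{example}
Let $Q$ have arrows $x\colon1\to3$, $y\colon2\to3$, $a,b\colon3\to4$,
$c\colon4\to5$ and $d\colon4\to6$. Take the relations $(a-b)x$,
$(b-\lambda a)y$, $cb$ and $da$, with $\lambda\ne0,1$. This biserial algebra is
not special biserial, since $x,y,c,d$ annihilate four distinct lines in
$ka\oplus kb$. The relations of $B$ are $ax,by,cb,da,dbx,cay$. Let $C=bx$ and
$D=db$, so that $M(C)=P_1$ and $M(D)=P_3/Aa$. There is exactly one kiss from
$\cohook(C)$ to $\cohook(D)$, and it is void. Indeed, $\Hom(P_1,\tau M(D))$ is
dual to the cokernel of $a\colon e_3P_1\to e_4P_1$. This is zero over $A$, but
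one-dimensional over $B$.
\end{example}

We now prepare the proof. For a representation $X$ of $Q$ and a finite walk $W$
in $Q$, let $W^*X$ be the pull-back of $X$ to the quiver $W$, and let $X_i$ be
its space at position $i$. Define
\[ \Phi_X\colon\bigoplus_{i\in D}X_i\longrightarrow
\bigoplus_{f\colon i\to i'\text{ in }D^+}X_{i'},\qquad
\Phi_X(m)_f=c_fm_i-m_{i'}, \]
where $c_f$ is the label of $f$ and $m_{i'}=0$ at added positions. If $X$ is an
$A$-module, $\Phi_X$ is $\Hom(-,X)$ applied to the presentation of $M(D)$. For a
minimal presentation $P^1\to P^0$ of $Y$, the cokernel of
$\Hom(P^0,X)\to\Hom(P^1,X)$ is dual to $\Hom(X,\tau Y)$
\cite[Proposition 2.4]{AIR}. So Lemma \ref{module} and \eqref{reject} give
\begin{equation}\label{coker}
\Hom_A(M(C),\tau M(D))\cong(\Coker\Phi_{\bM(C)})^*.
\end{equation}
Up to isomorphism, $\Phi_X$ depends only on the pull-back of $X$ to $D^+$.

For a set $S$ of chords of $C$, let $X(S)$ be the representation of $Q$ with
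basis $(z_j)$ given by the rule of Lemma \ref{module}, using only the chords in
$S$. It need not be an $A$-module. Let $S_0$ be the set of terminal chords.

\subsection{Removing the inner chords}

\begin{proposition}\label{inner}
If $C$ is reduced and $W$ is a finite walk in $Q$, then
$W^*\bM(C)\cong W^*X(S_0)$.
\end{proposition}

\begin{proof}
Let $S\supsetneq S_0$. We show that one or two inner chords can be removed from
$S$ without changing $W^*X(S)$ up to isomorphism. Choose an inner chord
$\gamma\in S$ whose length $\ell$ is least among the inner chords in $S$. Let $a$
be its label, and number $C$ from left to right so that $\gamma$ runs from $j$ to
$j+\ell$. Put $q=j+r_a(C,j)$. Then $q\ge j+p$, and to the right of $q$ the spiral
goes down while $C$ does not.

\smallskip
\emph{Case 1: no chord in $S$ runs from $q$ to $q-1$.}
Let $E_{l',l}$ send $z_l$ to $z_{l'}$ and all other basis vectors to zero. Let
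$c^\circ$ denote the action of an arrow $c$ on $X(\emptyset)$.

Take an edge $f$ of $W$ labelled $a$, and number $W$ so that $f\colon i\to i-1$.
Let $m=\min(r_a(W,i),\,q-j-p)$. For positions $h$ of $W$, define
\[ \theta^f_h=\omega_aE_{j+p+t,\,j+t}\quad\text{if }h=i+t\text{ with }0\le t\le m,
\qquad\theta^f_h=0\quad\text{otherwise.} \]
We claim that, for each edge $f'\colon h\to h'$ of $W$ with label $c$, the map
$c^\circ\theta^f_h-\theta^f_{h'}c^\circ$ equals $\omega_aE_{j+\ell,j}$ if $f'=f$,
and is zero otherwise.

For $f'=f$ this holds because $a^\circ z_{j+p}=z_{j+\ell}$. For $f'$ between $i$
and $i+m$ it holds because $C$ has edges with the same label and direction at
both corresponding places. It remains to treat an edge $f'$ between $i+m$ and
$i+m+1$. If $W$ goes down there, we need that $C$ does not go down to the right
of $j+p+m$. If $W$ goes up, we need that $C$ does not go up to the right of
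$j+m$. When $j+p+m=q$, both statements are true. When $j+p+m<q$, the string $C$
follows the spiral at both places and $W$ does not, which gives what we need.
This proves the claim.

Let $\theta_h=\sum_f\theta_h^f$. It raises indices, so $1-\theta_h$ is
invertible. Write the action of $c$ as $c^\circ+n_c$ on $X(S)$ and as
$c^\circ+n_c'$ on $X(S\setminus\{\gamma\})$. By the claim,
\[ c^\circ\theta_h-\theta_{h'}c^\circ=n_c-n'_c \]
for each edge $h\to h'$ labelled $c$. We check that also
$\theta_{h'}n'_c=0=n_c\theta_h$.

The map $\theta_{h'}$ kills $z_l$ unless $j\le l\le q-p$. Apart from the one
carrying $\gamma$, the maximal directed subpaths of $C$ ending in this range are
exactly copies of $a$ or of $b_a$. They carry no chord: a chord needs at least
two edges, and a chord on $b_a$ would have label $a$ and need $\ell+1$ edges.
Thus $\theta_{h'}n'_c=0$.

Suppose that $n_c\theta^f_h\ne0$, with $h=i+t$. Then a chord in $S$ labelled $c$
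starts at $l=j+p+t$. On the side of $c$, the string $C$ goes up from $l$, while
$W$ goes down from $h$. On the left the two agree. So $C$ goes up to the right of
$l$, and down to the left. The spiral goes down to the left only at its sources.
Hence $l=q$ and the chord runs from $q$ to $q-1$, which was excluded.

It follows that $(c^\circ+n_c)(1-\theta_h)=(1-\theta_{h'})(c^\circ+n_c')$. So
$1-\theta$ is an isomorphism $W^*X(S\setminus\{\gamma\})\to W^*X(S)$.

\smallskip
\emph{Case 2: a chord $\gamma'\in S$ runs from $q$ to $q-1$.}
This chord is not terminal, so it is inner, and therefore $\ell=1$. Write $b=b_a$
and renumber so that $j=0$ and $q=2m$. The two chords give $az_0=\varphi z_1$ and
$bz_{2m}=\psi z_{2m-1}$, where $d_{ax}=\varphi b$, $d_{by}=\psi a$ and
$\varphi\psi\ne0,1$. We remove both. Let $L$ and $L'$ be the Kronecker modules
\[ a,b\colon\ \bigoplus_{t=0}^mkz_{2t}\longrightarrow\bigoplus_{t=1}^mkz_{2t-1} \]
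with and without these chords. On each, every non-zero combination
$\lambda a+\mu b$ is surjective. Indeed, on $L$ its first $m$ columns are
independent if $\mu(\lambda\varphi+\mu)\ne0$, its last $m$ columns are if
$\lambda(\lambda+\mu\psi)\ne0$, and one of these conditions holds. By
Kronecker's classification, $L$ and $L'$ are both the indecomposable
preinjective of dimension $(m+1,m)$. Choose an isomorphism $\xi\colon L\to L'$.
As $a-\varphi b$ kills $z_0\in L$ and $b-\psi a$ kills $z_{2m}\in L$, we have
\[ \xi z_0=\lambda_0\sum_{t=0}^m\varphi^tz_{2t},\qquad
\xi z_{2m}=\lambda_1\sum_{t=0}^m\psi^tz_{2m-2t},\qquad\lambda_0\lambda_1\ne0. \]

The edges of $W$ labelled $a$ or $b$ are partitioned into maximal subwalks of
alternating orientation. Let $K$ be one of them. Number its positions
$h_0,\dots,h_1$ so that its sources are even and $b$ points to the right. We
claim that there is an isomorphism $\eta\colon K^*L'\to K^*L$ which fixes $z_0$
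at $h_0$ if $h_0$ is even, and fixes $z_{2m}$ at $h_1$ if $h_1$ is even.

We have $K^*L'=\bigoplus_{d\text{ even}}G_d$, where $G_d$ is the interval
representation spanned by $z_{h+d}$ at each $h$ with $0\le h+d\le2m$. If $h_0$ is
even, put $d_0=-h_0$. Each $G_d$ with $d\ge d_0$ is a quotient of $G_{d_0}$.
Combining the quotient maps with coefficients $\lambda_0\varphi^t$ gives a split
monomorphism $\rho_0\colon G_{d_0}\to K^*L'$ sending $z_0$ to $\xi z_0$ at $h_0$.
If $h_1$ is even, put $d_1=2m-h_1$. Using the $G_d$ with $d\le d_1$, we likewise
get a split monomorphism $\rho_1\colon G_{d_1}\to K^*L'$ sending $z_{2m}$ to
$\xi z_{2m}$ at $h_1$. When both $h_0$ and $h_1$ are even, there are three
possibilities.
\begin{itemize}
\item If $d_0>d_1$, then $(\rho_0,\rho_1)$ is a split monomorphism, as one sees
by projecting to $G_{d_0}\oplus G_{d_1}$.
\item If $d_0<d_1$, each $G_d$ with $d_0\le d\le d_1$ is supported on all of $K$.
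Projecting $(\rho_0,\rho_1)$ to $G_{d_0}\oplus G_{d_0+2}$ gives a matrix whose
columns are non-zero multiples of $(1,\varphi)$ and $(\psi,1)$. Again
$(\rho_0,\rho_1)$ is a split monomorphism.
\item If $d_0=d_1$, use instead the single map $G_{d_0}\to K^*L'$ given by
$z_{h+d_0}\mapsto\xi z_{h+d_0}$. It is a morphism with non-zero component in
$G_{d_0}$, so it is a split monomorphism.
\end{itemize}
By Krull--Schmidt, a split monomorphism from a direct summand of $K^*L'$ to
$K^*L'$ extends to an automorphism $\rho$. If $h_0,h_1$ are both odd, take
$\rho=1$. Then $\eta=\xi^{-1}\rho$ proves the claim.

Extend $\eta$ by the identity on all other basis vectors and positions of $W$. On
the edges of $K$, this removes $\gamma$ and $\gamma'$, since no other edge or
chord of $C$ ends at $1,3,\dots,2m-1$. It does not change the map on an edge
adjacent to $K$, whether or not $\gamma,\gamma'$ have already been removed there.
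For, at an odd end of $K$, such an edge points away from $K$ and kills
$z_1,z_3,\dots,z_{2m-1}$. At an even $h_0$, it points towards $K$ and has label
$x$; its image is spanned by $z_0$ and basis vectors other than
$z_0,z_2,\dots,z_{2m}$, so it is fixed pointwise. The same holds at an even
$h_1$, with $y$ and $z_{2m}$. Treating the subwalks $K$ one after another, we
obtain $W^*X(S)\cong W^*X(S\setminus\{\gamma,\gamma'\})$.
\end{proof}

\subsection{The graph of $\Phi$}
Let $\Phi^\circ=\Phi_{X(\emptyset)}$. We analyze it in the manner of \cite{CB1}.
Its domain has a basis of \emph{unknowns} $(i,j)$, standing for $z_j$ at position
$i$. Its codomain has a basis of \emph{equations} $[f,j]$, standing for $z_j$ in
the summand of $f$. Join two basis vectors when the corresponding entry of
$\Phi^\circ$ is non-zero. Thus $(i,j)$ is joined to $[f,j]$ if $f$ ends at $i$,
and to $[f,j']$ if $f$ starts at $i$ and $C$ has an edge $j\to j'$ with the same
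label.

Each node has at most one neighbour in each direction along $D$, so the
components are paths. On a component with one end of each kind, $\Phi^\circ$ is
bijective. If both ends are unknowns, it is surjective, and its kernel is spanned
by a vector involving every unknown. If both ends are equations, which includes
the case of an isolated equation, its cokernel is one-dimensional.

\begin{lemma}\label{components}
The components both of whose ends are equations are in bijection with the kisses
from $\cohook(C)$ to $\cohook(D)$.
\end{lemma}

\begin{proof}
A component matches a subwalk of $D^+$ with a subwalk of $C$: the node $(i,j)$
matches $i$ with $j$, and $[f,j]$ matches the target of $f$ with $j$. In a given
direction, the component ends in an equation in exactly two situations. The first
is that the match stops where $D$ goes up and $C$ does not, so that $\cohook(C)$
goes down. The second is that it stops at an added position of $D^+$, facing away
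from $D$. In that case, prolong the match upwards for as long as $C$ goes up.
Where it now stops, $\cohook(C)$ goes down and $\cohook(D)$ goes up. So a
component with two equation ends gives a kiss.

Conversely, take a kiss along $Z$. In $\cohook(C)$, it contains no position
beyond an open end of $C$, because the walk never goes down again in that
direction. It contains no position beyond a closed end, because it would then
contain the whole directed path leading there from a source of $C$, and that path
is not live. So $Z$ lies in $C$. Since $\cohook(D)$ goes up at both ends of $Z$,
the string $Z$ meets $D^+$ and contains no position beyond a closed end of $D$.
Restricting the match to $D^+$ inverts the construction above.
\end{proof}

For a kiss $\kappa$, let $\lambda_\kappa$ be a non-zero functional on the
equations of its component which vanishes on the image of $\Phi^\circ$. It is
unique up to a scalar.

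\subsection{The terminal chords}

\begin{proof}[Proof of Theorem \ref{basis}]
By \eqref{coker} and Proposition \ref{inner}, we need a basis for the functionals
$\lambda$ which vanish on the image of $\Phi_{X(S_0)}=\Phi^\circ+N$. The map $N$
has one entry $(i,j)\mapsto\omega_a[f,j']$ for each pair $(\gamma,f)$, where
$\gamma$ is a terminal chord from $j$ to $j'$, and $f$ is an edge of $D^+$
starting at $i$ with the same label $a$. Let $\Delta(\gamma,f)$ be the component
containing $(i,j)$. We call it \emph{special}, and say that it \emph{points to}
the component containing $[f,j']$.

On the side of $a$, the walk $D^+$ goes down from $i$ and $C$ goes up from $j$.
So $(i,j)$ is an end of $\Delta(\gamma,f)$. On the other side, $C$ goes down
along $b_a$ and ends. The other end of $\Delta(\gamma,f)$ therefore depends on
$r=r_a(D,i)$ as follows.
\begin{itemize}
\item If $r<\ell$, it is an equation. Indeed, after $r$ steps $D$ either goes up
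or has an end, and such an end is open because $b_a$ is live.
\item If $r=\ell$, it is an unknown.
\item If $r>\ell$, it is the equation $[f^+,j']$, where $f^+$ is the $p$-th edge
along the spiral. This edge has label $a$, and the value of $r$ for
$(\gamma,f^+)$ is $r-p$.
\end{itemize}
Only positions of $C$ between $j$ and $j'$ occur in $\Delta(\gamma,f)$. Hence
$(i,j)$ is its only unknown on which $N$ is non-zero. Also, a component points to
$\Delta(\gamma,f)$ only if $r>\ell$, and then only $\Delta(\gamma,f^+)$ does. So
the special components form disjoint chains. The first member of a chain has
$r\le\ell$, the value of $r$ increases by $p$ at each step, and the last member
points to a non-special component.

We now impose $\lambda(\Phi^\circ+N)=0$ on each component. For the non-special
ones, this says that $\lambda$ is a multiple $t_\kappa\lambda_\kappa$ on the
component of each kiss $\kappa$, and is zero on the others. For
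$\Delta(\gamma,f)$, it says that $\lambda\Phi^\circ$ takes the value
$-\omega_a\lambda[f,j']$ on $(i,j)$ and vanishes on the other unknowns. If
$r\ne\ell$, this has exactly one solution on $\Delta(\gamma,f)$, and for $r>\ell$
the solution has $\lambda[f^+,j']=\pm\omega_a\lambda[f,j']$. If $r=\ell$, it is
solvable only when $\lambda[f,j']=0$, and then the only solution is zero.

Working backwards along the chains, we see that the scalars $t_\kappa$ determine
$\lambda$. The only constraints on them are that $\lambda[f,j']=0$ whenever
$\Delta(\gamma,f)$ is the last member of a chain with $r\equiv\ell\pmod p$.

Consider such a constraint. If $f$ is an added edge, then $[f,j']$ is isolated
and corresponds to a void kiss $\kappa$, so the constraint is $t_\kappa=0$. Every
void kiss arises in this way. Suppose instead that $f$ lies in $D$. If the
component of $[f,j']$ corresponded to a kiss, the common string would contain the
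whole directed subpath of $C$ ending at $j'$. Then $D$ would go up along $b_a$
and $x$ from the target of $f$. This would be a chord of $D$ following the spiral
for $r+p$ steps, hence a splitting chord. As $D$ is reduced, the component does
not correspond to a kiss, and the constraint holds automatically.

So the $t_\kappa$ with $\kappa$ non-void are free coordinates on the space of
solutions. The dual basis is the required one.
\end{proof}

\section{Maximal non-kissing collections}\label{collections}

A set of long strings is \emph{non-kissing} if there is no kiss between two of
its members, nor from a member to itself. To a long string $W$ we attach the
object $M(W)$, equal to $M(C)$ if $W=\cohook(C)$ and to $P_v[1]$ if $W=I_v$. For
$u\in\Pi$ we write $W_u=\cohook(C_u)$.

\begin{lemma}\label{inj}
There are exactly $\dim e_v\bM(C)$ kisses from $\cohook(C)$ to $I_v$. There is no
kiss from any $I_v$, and no kiss to any $W_u$.
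\end{lemma}

\begin{proof}
A kiss to $I_v$ must contain its sink, and matches it with a position $j$ of $C$
over $v$. Each such $j$ gives exactly one kiss, obtained by going up in $C$ as
far as possible on both sides of $j$. The other claims hold because $I_v$ only
goes up from its sink and $W_u$ only goes down from its source.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a biserial algebra.
\begin{enumerate}
\item The indecomposable $\tau$-rigid $A$-modules are, without repetition, the
$M(C)$ such that $\cohook(C)$ does not kiss itself, and the $R_u$ with $u\in\Pi$
such that there is no kiss from $W_u$ to $I_{\nu u}$.
\item The following procedure gives every maximal compatible collection, and so
every basic support $\tau$-tilting module, exactly once. Choose a maximal
non-kissing collection $F$ and form $\{M(W)\mid W\in F\}$. Then, for each
$u\in\Pi$ with $W_u,I_{\nu u}\in F$, replace one of $P_u$ and $P_{\nu u}[1]$ by
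$R_u$.
\end{enumerate}
In particular, if $\Pi=\emptyset$, basic support $\tau$-tilting modules are in
bijection with maximal non-kissing collections.
\end{theorem}

\begin{proof}
Suppose first that $\Pi=\emptyset$. For long strings $W,W'$ without self-kisses,
Theorem \ref{basis} and Lemmas \ref{novoid} and \ref{inj} show that
$\langle M(W),M(W')\rangle$ is the number of kisses from $W$ to $W'$. This also
applies to $B$, which has the same long strings and kisses. By Lemma
\ref{module}, the $g$-vector of $M(W)$ is the same over $A$ and over $B$.

By \cite{BR}, the string modules of $B$ are indecomposable and pairwise
non-isomorphic, and all other indecomposable $B$-modules are fixed by $\tau$. So
the theorem holds for $B$, as is known in other terms from \cite{EJR,BCS}. In
particular, the $g$-vectors of a maximal non-kissing collection $F$ form a basis
of $\mathbb Z^n$, and by (T4) the cones $\cone(F)$ which they span have dense
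union.

Return to $A$, and let $T_F$ be the set of indecomposable summands of the $M(W)$
with $W\in F$. It is compatible, and $\cone(F)\subseteq\cone(T_F)$. So it has at
least $n$ elements and is maximal. If $T_F=T_{F'}$, then $F\cup F'$ is
non-kissing by the kiss count above, and hence $F=F'$.

Let $T$ be any maximal compatible collection for $A$. By (T3), $\cone(F)$ can
meet the interior of $\cone(T)$ only if $T_F=T$. By density there is such an $F$,
and we have seen that there is at most one. So the closed cone $\cone(F)$ is
dense in $\cone(T)$, and the two are equal. Both are spanned by bases of
$\mathbb Z^n$, so these bases coincide. Each $M(W)$ with $W\in F$ is thus a direct
sum of members of $T$ which has the $g$-vector of a single member. By linear
independence it is that member. Hence $T=\{M(W)\mid W\in F\}$. Distinct long
strings without self-kisses have distinct $g$-vectors, by (T1) for $B$. This
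proves both parts when $\Pi=\emptyset$.

For the general case we restore the projective-injective modules, as Adachi
\cite{Ad} does for Drozd--Kirichenko rejection. The case already proved applies
to $\bA$, which has the same long strings and kisses as $A$. An indecomposable
$\tau$-rigid $A$-module other than the $P_u$, $u\in\Pi$, is an $\bA$-module. It
is $\tau$-rigid over $\bA$, since $\tau_{\bA}X$ embeds in $\tau_AX$
\cite[Lemma VIII.5.2]{ASS}. Therefore every indecomposable $\tau$-rigid object is
either $M(W)$ for some $W$ without self-kisses, or $R_u=\bM(C_u)$ for some
$u\in\Pi$. These candidates are indecomposable and pairwise non-isomorphic.

Put $F(M(W))=\{W\}$ and $F(R_u)=\{W_u,I_{\nu u}\}$. For a set $T$ of candidates,
let $F(T)$ be the union of these sets. The minimal presentation
$P_{\nu u}\to P_u$ of $R_u$ has image in $J$, so \eqref{reject} gives
$\langle X,R_u\rangle=\dim e_{\nu u}(X/JX)$. Combining this with \eqref{reject},
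Theorem \ref{basis} and Lemmas \ref{novoid} and \ref{inj}, we find for all
candidates $X,Y$ that
\begin{equation}\label{count}
\langle X,Y\rangle=\#\{\text{kisses from $F(X)$ to $F(Y)$}\}+\delta(X,Y).
\end{equation}
Here $\delta(P_u,P_{\nu u}[1])=1$ for $u\in\Pi$, accounting for the socle of
$P_u$, and $\delta=0$ otherwise. Taking $X=Y$ proves (1).

By \eqref{count}, a set $T$ of candidates is compatible if and only if $F(T)$ is
non-kissing and $T$ contains no pair $\{P_u,P_{\nu u}[1]\}$. These pairs are
disjoint, since $\nu$ is injective. So the sets built in (2) are compatible and
have $n$ elements, and every compatible collection lies in one of them. A set $T$
built from $F$ has $F(T)=F$, so none is built twice.
\end{proof}

\section{Poset of functorially finite torsion classes}\label{poset}

Formula \eqref{count} determines every inclusion between functorially finite
torsion classes, whether or not there are finitely many of them.

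\begin{theorem}\label{order}
Let $T,T'$ be maximal compatible collections for a biserial algebra. Then
$\Fac M_{T'}\subseteq\Fac M_T$ if and only if there is no kiss from $F(T')$ to
$F(T)$, and no $u\in\Pi$ with $P_u\in T'$ and $P_{\nu u}[1]\in T$.
\end{theorem}

\begin{proof}
By (T2), the inclusion holds exactly when $\langle X,Y\rangle=0$ for all
$X\in T'$ and $Y\in T$. Apply \eqref{count}.
\end{proof}

Let $A'$ be the quotient of $kQ$ by the bad paths, the good paths which vanish in
$A$, and the differences $w-w'$ of the paths in Lemma \ref{alg}(3), one for each
$u\in\Pi$. This is a special biserial algebra, equal to $B$ if $\Pi=\emptyset$.

\begin{corollary}
There is a bijection between the indecomposable $\tau$-rigid modules of $A$ and
those of $A'$ which preserves dimension vectors, $g$-vectors and the numbers
$\dim\Hom(X,\tau Y)$. It induces an isomorphism between the posets of
functorially finite torsion classes.
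\end{corollary}

\begin{proof}
The algebra $A'$ is as in Theorem \ref{structure}, with all $d_{ax}=0$. By Lemma
\ref{alg}(3), the paths $w,w'$ are maximal among the good paths which are
non-zero in $A$. So $A'$ has the same live paths, the same set $\Pi$ and the same
map $\nu$ as $A$. By Lemma \ref{module}, formula \eqref{count} and Theorems
\ref{main} and \ref{order}, these data determine everything in the statement.
\end{proof}

\end{document}
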